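\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BC{\mathbb C}
\def\CP{\mathbb{CP}}
\def\calT{\mathcal T}
\def\calF{\mathcal F}
\def\PSL{\mathrm{PSL}}
\def\ve{\varepsilon}
\def\one{\mathbf 1}
\def\Li{\operatorname{Li}}
\def\vol{\operatorname{vol}}
\def\diag{\operatorname{diag}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Perturbative invariants of mutant hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the perturbative Chern--Simons series of a cusped hyperbolic
3-manifold is unchanged, to all orders, by mutation along a Conway sphere, a
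closed surface of genus two, or any other incompressible symmetric surface. For
knots, this confirms a prediction of the volume conjecture to all orders. It
follows that the series determines neither a hyperbolic knot nor its genus.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}
\label{sec.intro}

The subject of this paper is the effect of mutation on the perturbative series of
a cusped hyperbolic 3-manifold. Dimofte and Garoufalidis~\cite{DG} defined this
series from the gluing equations of an ideal triangulation, and Garoufalidis,
Storzer and Wheeler~\cite{GSW} proved that it is a topological invariant. Mutation
cuts a manifold along one of five surfaces of small complexity and reglues it by
an involution. It usually changes the manifold, but there are three reasons to
expect that it does not change the series.

The first comes from hyperbolic geometry. Ruberman proved that mutation preserves
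the volume~\cite{Ru}, and Meyerhoff and Ruberman determined its effect on the
Chern--Simons invariant~\cite{MR}. The invariant trace field is
preserved~\cite{NR}. For knots, so is the Reidemeister torsion of a lift of the
holonomy, by work of Menal-Ferrer and Porti~\cite{MP}. However, not every invariant
of the holonomy behaves in this way: the hyperbolic torsion polynomial
distinguishes mutants~\cite{DFJ}.

The second comes from quantum topology. The colored Jones polynomials of a knot are
invariant under Conway mutation~\cite{MT} and under genus two mutation~\cite{DGST}.
The volume conjecture to all orders asserts that the perturbative series governs
the asymptotics of the Kashaev invariant~\cite{DG,GZ}. It therefore predicts that
mutant knots have the same series.

The third comes from physics. Dimofte, Gaiotto and Gukov argued that the 3D-index
is invariant under Conway mutation~\cite[Sec.4]{DGG}. Collier, Eberhardt and Zhang
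argued that the partition function of Virasoro TQFT does not detect
mutation~\cite[Sec.2.4]{CEZ}. These are physical derivations. To our knowledge,
mutation invariance had not been proved for any nonconstant coefficient of the
perturbative series.

We now recall the definition of the series. Let $M$ be an oriented cusped
hyperbolic 3-manifold, regarded as a compact manifold with torus boundary. A
\emph{marking} of $M$ is a choice of one slope on each boundary torus. Take an
ideal triangulation with $n$ tetrahedra whose shapes $z_j\in\BC\setminus\{0,1\}$
realize the complete structure, and write $z'=1/(1-z)$ and $z''=1-1/z$. The
equations of the edges and of the marked slopes reduce to a system
$A\log z+B\log z''=\pi i\nu$, where $A$ and $B$ are $n\times n$ integer matrices.
One arranges that $B$ is invertible and chooses integer vectors $f,f''$ with
$Af+Bf''=\nu$. Each tetrahedron contributes the series
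\be
\label{psi}
\psi_\hbar(x,z)=\exp\Big(-\sum_{k,l\geq0,\;k+l/2>1}
\frac{B_k\,x^l\,\hbar^{k+l/2-1}}{k!\,l!}\Li_{2-k-l}(z)\Big),
\ee
where $B_k$ are the Bernoulli numbers. The formal Gaussian integral with respect to
an invertible symmetric matrix $\Lambda$ is
$\langle g\rangle_\Lambda=\exp(\frac12\sum(\Lambda^{-1})_{ij}\partial_i\partial_j)g|_{x=0}$.
With $\Lambda=\diag(z')-B^{-1}A$, the perturbative series is
\be
\label{Phi}
\Phi_M(\hbar)=\Big\langle\exp\Big(\frac{\hbar^{1/2}}2x^t(1-B^{-1}\nu)
+\frac\hbar8f^tB^{-1}Af\Big)\prod_{j=1}^n\psi_\hbar(x_j,z_j)\Big\rangle_\Lambda .
\ee
It is an invariant of the marked manifold up to a factor $e^{k\hbar/24}$ with
$k\in\BZ$. We write $\doteq$ for equality up to such a factor.

Let $F\subset M$ be a symmetric surface with involution $\tau$, as recalled in
Section~\ref{sub.symmetric}, and let $M^\tau$ be the mutant. A marking is
\emph{adapted} to $F$ if it is the slope of $\partial F$ on every torus that meets
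$F$. This is no condition when $F$ is closed. An adapted marking induces a marking
of $M^\tau$. Our main result is as follows.

\begin{theorem}
\label{thm.main}
Let $F$ be an incompressible and boundary incompressible symmetric surface in a
cusped hyperbolic 3-manifold $M$. For every marking adapted to $F$, we have
\[
\Phi_{M^\tau}(\hbar)\doteq\Phi_M(\hbar).
\]
\end{theorem}

For a knot in $S^3$ we use the meridian as the marking.

\begin{corollary}
\label{cor.knots}
Hyperbolic knots related by Conway mutations or genus two mutations have the same
perturbative series. The series determines neither the genus of a knot nor whether
it is slice, and there are arbitrarily large finite families of hyperbolic knots
with the same series.
\end{corollary}

The proof has two parts. When $F$ has boundary, we construct a triangulation that
contains $F$ and has nondegenerate shapes. Mutation then changes its gluing
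equations only by rational row operations. For the Conway sphere, this observation
is close to the reasoning of~\cite{DGG}. The triangulation may have negatively
oriented tetrahedra, so we must show that it still computes $\Phi_M$. For this we
combine the connectivity theorem of Kalelkar, Schleimer and Segerman~\cite{KSS}
with the identities for $\psi_\hbar$ proved in~\cite{GSW}. The corresponding
argument at one loop is in~\cite{DG,PW,KSS}.

The main difficulty is the closed surface of genus two, which is not a union of
ideal triangles. We drill out a separating curve of $F$, mutate along the two
punctured tori that remain, and fill the curve back in. An explicit formula for the
effect of Dehn filling was proposed in~\cite{GRY}. We do not need it. Instead, we
attach to the drilled manifold a vector in a Fock space and show that this vector
determines the series of the filled manifold. The reason is that a cusp made of two
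tetrahedra acts as an injective operator.

Our results concern only the perturbative series. The triangulations that we use
need not carry angle structures, and we make no claim about the 3D-index or about
convergent state-integrals.

\section{Preliminaries}
\label{sec.prelim}

\subsection{Symmetric surfaces}
\label{sub.symmetric}

In this section, we fix the terminology for mutation, following~\cite{Ru,DGST}. A
surface has type $(g,s)$ if it has genus $g$ and $s$ boundary components. The
\emph{symmetric surfaces} $(F,\tau)$ that concern us are the following. In each
case $\tau$ preserves the orientation.
\begin{itemize}
\item Type $(0,3)$, with a rotation that exchanges two boundary components.
\item Type $(0,4)$, with any of the three rotations that exchange the boundary
components in pairs.
\item Type $(1,1)$, with the elliptic involution.
\item Type $(1,2)$, with the elliptic involution that exchanges the two boundary
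components.
\item Type $(2,0)$, with the hyperelliptic involution.
\end{itemize}
If $F$ is properly embedded in $M$, the mutant $M^\tau$ is obtained by cutting
along $F$ and regluing by $\tau$.

\begin{theorem}[{\cite[Thms.1.3 and 2.2]{Ru}}]
\label{thm.Ru}
Let $F$ be an incompressible and boundary incompressible symmetric surface in a
hyperbolic manifold $M$ of finite volume, with holonomy $\rho$.
\begin{itemize}
\item[(a)] $M^\tau$ is hyperbolic and $\vol(M^\tau)=\vol(M)$.
\item[(b)] For each automorphism $\tau_*$ of $\pi_1(F)$ induced by $\tau$, there is
$J\in\PSL_2(\BC)$ with $\rho(\tau_*\gamma)=J\rho(\gamma)J^{-1}$ for all
$\gamma\in\pi_1(F)$.
\end{itemize}
\end{theorem}

\subsection{Neumann--Zagier data}
\label{sub.NZ}

In this section, we recall the linear algebra of the gluing equations. Let $W$ be a
compact connected oriented 3-manifold whose boundary consists of $k\geq1$ tori, and
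let $\calT$ be an ideal triangulation of $W$ with $n$ tetrahedra.

Assign rational numbers $a,a',a''$ with $a+a'+a''=1$ to the three pairs of opposite
edges of each tetrahedron, in the same cyclic order as $z,z',z''$. We call them
angles. Singling out the pair that carries $a$ is a choice of quad. It identifies
the space $E(\calT)$ of all assignments with $\BQ^{2n}$, with coordinates
$(a_j,a_j'')$. The integer points and the symplectic form
$\omega=\sum da_j\wedge da_j''$ do not depend on the quads.

For an edge $e$, let $G_e$ be the sum of the angles around $e$, minus $2$. The
corners of the tetrahedra form a triangulation of $\partial W$, the \emph{link}.
For an oriented normal curve or arc $\gamma$ in the link, the \emph{holonomy}
$h_\gamma$ is the sum of the angles that it cuts off, with sign $+$ on its left and
$-$ on its right. It measures the turning of a link edge carried along $\gamma$.
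Modulo the functions $G_e$, the holonomy of an essential simple closed curve depends
only on its isotopy class. If the curve is isotopic to an embedded cycle of link
edges, then
\be
\label{cycle}
\pm h_\gamma=\sum_v(\theta_v-1),
\ee
where $\theta_v$ is the total angle at the vertex $v$ on one fixed side of the
cycle. Replacing sums of angles by products of shapes gives Thurston's edge
equations and the \emph{multiplier} of $\gamma$.

\begin{theorem}[\cite{NZ,Neu}]
\label{thm.NZ}
The functions $G_e$ Poisson commute with each other and with the holonomies of
closed curves, and their differentials span a space of dimension $n-k$. For
essential simple closed curves, $\{h_\gamma,h_{\gamma'}\}=\pm2\,\gamma\cdot\gamma'$
with a universal sign. There is an integer point of $E(\calT)$ at which all $G_e$,
and the holonomies of all such curves, vanish.
\end{theorem}

\subsection{Geometric aspects}
\label{sub.geometric}

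In this section, we collect the facts about shapes that we need. An
\emph{anchoring} of a representation $\rho:\pi_1(W)\to\PSL_2(\BC)$ is a
$\rho$-equivariant map $L$ from the set of boundary components of the universal
cover of $W$ to $\CP^1$. Its values are called \emph{labels}. An edge is
\emph{essential} if the two ends of a lift have different labels, and a
triangulation is essential if all its edges are. The cross-ratios of the labels of
an essential triangulation solve the edge equations. Conversely, a solution in
$(\BC\setminus\{0,1\})^n$ develops to a representation and an anchoring for which
the triangulation is essential~\cite[Sec.2]{KSS}.

\begin{theorem}[\cite{KSS}]
\label{thm.KSS}
If $L$ has infinite image, then essential ideal triangulations exist. Any two are
connected, through essential ideal triangulations, by 2--3 moves, 0--2 moves and
their inverses.
\end{theorem}

The holonomy of a cusped hyperbolic manifold has a unique anchoring, given by the
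parabolic fixed points. We call it, and the shapes that it defines,
\emph{geometric}. Let $D$ denote the Bloch--Wigner dilogarithm.

\begin{theorem}[\cite{Fr}]
\label{thm.Fr}
A solution $z$ of the edge equations of an ideal triangulation of a cusped
hyperbolic manifold $M$ is geometric if and only if $\sum_jD(z_j)=\vol(M)$.
\end{theorem}

Finally, in a torsion-free Kleinian group the stabilizer of a point of $\CP^1$ is
abelian. We will use this in two ways. Elements that do not commute have no common
fixed point, and a Kleinian surface group of negative Euler characteristic has no
finite orbit in $\CP^1$.

\section{Formal Gaussian integration}
\label{sec.fgi}

\subsection{Reductions}
\label{sub.reductions}

In this section, we express formal Gaussian integration without coordinates, so
that some variables can be left unintegrated. The idea that gluing is a quantized
symplectic reduction is due to Dimofte~\cite{Dim}. Throughout,
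$\ve=\hbar^{1/2}/2$.

Let $(E,\omega)$ be a symplectic vector space over $\BQ$, and put
$H_v=\omega(\cdot,v)$ for $v\in E\otimes\BC$. The Weyl algebra is generated by
symbols $\widehat H_v$, linear in $v$, with
$[\widehat H_v,\widehat H_w]=-\omega(v,w)$. We quantize an affine function
$\varphi=H_v+k$ as $\widehat\varphi=\widehat H_v+\ve k$. The operators
$U_v=\exp(\ve\widehat H_v)$ satisfy
\be
\label{U}
U_vU_w=e^{-\hbar\omega(v,w)/8}\,U_{v+w},\qquad
U_v^{-1}\widehat\varphi\,U_v=\widehat\varphi+\ve(\varphi(v)-\varphi(0)).
\ee
The \emph{Fock space} of a Lagrangian subspace $T\subset E\otimes\BC$ is the simple
module generated by a vector $\one$ with $\widehat H_v\one=0$ for $v\in T$. Let
$\calF_T$ be the space of power series in $\ve$ with coefficients in it.

A \emph{reduction} of $E$ to a symplectic vector space $E'$ is a pair $(C,\pi)$.
Here $C\subset E$ is a coisotropic affine subspace, and $\pi:C\to E'$ is an affine
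surjection with $\pi^*\omega'=\omega|_C$. We write $\vec C$ for the complexified
direction of $C$, so that $\vec C^\perp=\ker d\pi$. We say that $T$ is
\emph{transverse} to $C$ if $T\cap\vec C^\perp=0$, or equivalently if
$T+\vec C=E\otimes\BC$. In that case $T'=d\pi(T\cap\vec C)$ is Lagrangian.

\begin{lemma}
\label{lem.R}
Let $T$ be transverse to $C$, and let $f\in C$.
\begin{itemize}
\item[(a)] There is a unique $\BC[[\ve]]$-linear map $R_f:\calF_T\to\calF_{T'}$
such that $R_f(U_f\one)=U_{\pi f}\one$, and
$R_f\widehat\varphi=\widehat{\varphi'}R_f$ whenever $\varphi$ and $\varphi'$ are
affine functions with $\varphi|_C=\varphi'\circ\pi$.
\item[(b)] If $f_1\in C$, then $R_f=e^{\kappa\hbar/8}R_{f_1}$, where
$\kappa=\omega(f,f_1)-\omega'(\pi f,\pi f_1)$.
\end{itemize}
Now let $(C',\pi')$ be a reduction of $E'$, and let $T$ be any Lagrangian.
\begin{itemize}
\item[(c)] $T$ is transverse to $\pi^{-1}(C')$ if and only if $T$ is transverse to
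$C$ and $T'$ is transverse to $C'$. In that case, for $f\in\pi^{-1}(C')$, the map
associated with $(\pi^{-1}(C'),\pi'\pi)$ is $R'_{\pi f}R_f$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $C$ and $\pi$ are linear and $f=0$. A complement $T''$ of
$T\cap\vec C$ in $T$ is also a complement of $\vec C$, so
$E''=\vec C^\perp\oplus T''$ is symplectic. Its orthogonal complement lies in
$\vec C$, contains $T\cap\vec C$, and is identified with $E'\otimes\BC$ by $\pi$.
The Fock space of $T$ is therefore the tensor product of that of $T'$ with a
polynomial ring $\BC[y]$, on which the equations of $C$ act as the variables $y$.
The conditions in (a) say that $R_0$ is evaluation at $y=0$. In general,
\eqref{U} shows that $R_f=U_{\pi f}R_0U_f^{-1}$, where $R_0$ is associated with the
linear parts of $C$ and $\pi$.

For (b), put $d=f_1-f$ and $d'=\pi f_1-\pi f$. On $C$ we have
$H_d=H_{d'}\circ\pi+\kappa$, so $R_fU_d=e^{\kappa\hbar/4}U_{d'}R_f$. Together
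with~\eqref{U}, this gives
$R_f(U_{f_1}\one)=e^{\kappa\hbar/8}U_{\pi f_1}\one$. Uniqueness now proves (b).

The kernel of $d(\pi'\pi)$ is the preimage of $\ker d\pi'$. This gives the first
claim of (c), and the second follows from uniqueness.
\end{proof}

Uniqueness also shows that the maps $R_f$ respect tensor products. By (b), changing
$f$ changes $R_f$ only up to $\doteq$ whenever $\kappa$ is an integer.

\subsection{\texorpdfstring{Three identities for $\psi_\hbar$}{Three identities for psi}}
\label{sub.identities}

In this section, we restate the identities of~\cite{GSW} in terms of reductions.
For one tetrahedron we have $\widehat a=x$ and $\widehat{a''}=\partial_x$. A shape
$z$ determines the line $T_z=\{a''+z'a=0\}$, for which $\one=e^{-z'x^2/2}$, and the
vector
\be
\label{Psi}
\Psi_z=e^{-z'x^2/2+\ve x}\,\psi_\hbar(x,z)\in\calF_{T_z}.
\ee
Distinct shapes give distinct lines, and $\Psi_z\equiv\one$ modulo $\ve$.

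The Fourier and pentagon identities~\cite[Thms.3.4 and 3.6]{GSW} are
\begin{align}
\label{fourier}
\psi_\hbar(x,z)&=e^{-\hbar/24}\big\langle e^{\ve u}\psi_\hbar(u,z')\big\rangle_{z''},
& u&=w-x/z'',\\
\label{pentagon}
\psi_\hbar(x,z_1)\psi_\hbar(y,z_2)&=e^{-\hbar/24}\big\langle
\psi_\hbar(u,\zeta_0)\psi_\hbar(x-u,\zeta_1)\psi_\hbar(y-u,\zeta_2)\big\rangle_\delta,
& u&=w+x+y-\tfrac{xz_2+yz_1}{\zeta_0}.
\end{align}
The brackets are taken in the variable $w$, and
\[
\zeta_0=z_1+z_2-z_1z_2,\qquad \zeta_1=\frac{z_1}{\zeta_0},\qquad
\zeta_2=\frac{z_2}{\zeta_0},\qquad
\delta=\frac{\zeta_0^2}{z_1z_2(1-z_1)(1-z_2)}.
\]
The difference equation and the inversion formula~\cite[Lems.3.3 and 3.7]{GSW}
take the form
\be
\label{inversion}
\Psi_z(x+2\ve)=r\,\Psi_z(x),\qquad
r\,\psi_\hbar(x,z)\psi_\hbar(-x,1/z)=e^{-\ve x+\hbar/12},\qquad
r=\frac{1-z^{-1}e^{-2\ve x}}{1-z^{-1}}.
\ee

In the next proposition, $(a_j,a_j'')$ are the coordinates of the source and
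$(b_j,b_j'')$ those of the target. All shapes lie in $\BC\setminus\{0,1\}$, and $R$
denotes $R_f$ for any integer point $f\in C$.

\begin{proposition}
\label{prop.identities}
In each of the following reductions, the product of the lines of the source shapes
is transverse to $C$.
\begin{itemize}
\item[(a)] If $C=\BQ^2$ and $(b,b'')=(a'',a')$, then $T_{z'}$ reduces to $T_z$ and
$R\Psi_{z'}\doteq\Psi_z$.
\item[(b)] Let $C=\{a_0'+a_1''+a_2''=2\}\subset\BQ^6$ and
\[
(b_1,b_1'')=(a_0+a_1,\;a_0''+a_2'),\qquad (b_2,b_2'')=(a_0+a_2,\;a_0''+a_1').
\]
Then $T_{\zeta_0}\times T_{\zeta_1}\times T_{\zeta_2}$ reduces to
$T_{z_1}\times T_{z_2}$, and
$R(\Psi_{\zeta_0}\otimes\Psi_{\zeta_1}\otimes\Psi_{\zeta_2})\doteq\Psi_{z_1}\otimes\Psi_{z_2}$.
\item[(c)] Let $C=\{a_1+a_2=2\}\subset\BQ^4$ and $(b,b'')=(-a_2,\;a_1''-a_2'')$.
Put $\xi=b+b''+1=a_1''+a_2'$. Then $T_z\times T_{1/z}$ reduces to the direction of
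the line $\xi=0$, and $R(\Psi_z\otimes\Psi_{1/z})\doteq U_m\one$ for every integer
point $m$ of that line.
\end{itemize}
\end{proposition}

\begin{proof}
The three maps preserve integer points, so by Lemma~\ref{lem.R}(b) it suffices to
use one $f$ in each case. We write down an operator $K$ and check that it satisfies
Lemma~\ref{lem.R}(a). Integrals are formal Gaussian integrals, normalized by
dropping the determinant.

For (a), put $Kg(x)=e^{-x^2/2+\ve x}\int e^{-ux}g(u)\,du$. Then $K\partial_u=xK$
and $Ku=(\ve-x-\partial_x)K$. Since $1/z''=1-z'$, we have $K\one=e^{\ve x}\one$.
Thus $K=R_0$. Completing the square turns~\eqref{fourier} into
$K\Psi_{z'}=e^{\hbar/24}\Psi_z$.

For (b), put
\[
Kg(x,y)=\int e^{u^2/2-xy+\ve u}\,g(u,x-u,y-u)\,du .
\]
Integration by parts shows that $K$ annihilates the image of the quantization of
$a_0+1+a_0''-a_1''-a_2''$, which is the equation of $C$. On $C$ we have
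$b_1''=a_1''-b_2$ and $b_2''=a_2''-b_1$, so differentiation in $x$ and $y$ gives the
remaining intertwining relations. With $u$ as in~\eqref{pentagon}, direct expansion
gives
\[
\zeta_0'u^2+\zeta_1'(x-u)^2+\zeta_2'(y-u)^2-u^2+2xy=z_1'x^2+z_2'y^2+\delta w^2 .
\]
As $\delta\neq0$, this proves transversality and shows that
$K(e^{-\ve\widehat a_0}\one)=\one$. Hence $K=R_f$, where $f$ has $a_0''=-1$ and all
other coordinates zero. The same identity turns~\eqref{pentagon} into the claim.

For (c), put $Kg(x)=g(x+2\ve,-x)$. Since $z'+(1/z)'=1$, this is $R_f$ for the point
$f$ with $a_1=2$ and all other coordinates zero, and the target has
$\one=e^{-x^2/2}$. By~\eqref{inversion},
\[
K(\Psi_z\otimes\Psi_{1/z})=e^{\hbar/12}e^{-\ve x}\one=e^{\hbar/12}U_{(0,-1)}\one .
\]
By~\eqref{U}, the other integer points of the line give the same vector up to
$\doteq$.
\end{proof}

\section{Invariance under the choice of essential triangulation}
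\label{sec.moves}

In this section, we attach a vector to a manifold with an anchoring. Let $W$ be as
in Section~\ref{sub.NZ}. We assume that either every boundary torus has a marked
slope, or all but one do and the last has a basis $(\mu,\lambda)$ with
$\mu\cdot\lambda=1$. Put
\[
C(\calT)=\{G_e=0\text{ for all edges }e,\quad h_\gamma=0\text{ for all marked slopes }\gamma\}.
\]
Let $\pi$ be the map to a point in the first case, and $\pi=(h_\mu,h_\lambda)$ in
the second. By Theorem~\ref{thm.NZ}, $(C(\calT),\pi)$ is a reduction to a space that
does not depend on $\calT$, and $C(\calT)$ has an integer point $f$ with $\pi f=0$.

Given shapes $z$, we call $(\calT,z)$ \emph{nondegenerate} if $\prod_jT_{z_j}$ is
transverse to $C(\calT)$. We then let $T(\calT,z)$ be the reduced Lagrangian, and
put
\[
Z(\calT,z)=R_f(\Psi_{z_1}\otimes\dots\otimes\Psi_{z_n}).
\]
By Lemma~\ref{lem.R}(b), this is independent of $f$ up to $\doteq$.

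\begin{lemma}
\label{lem.DG}
Suppose that every torus is marked and that $B$ is invertible. Then $(\calT,z)$ is
nondegenerate if and only if $\det\Lambda\neq0$. In that case $Z(\calT,z)$ equals
the series~\eqref{Phi} up to $\doteq$.
\end{lemma}

\begin{proof}
We have $C(\calT)=\{a''+Qa=\beta\}$, where $Q=B^{-1}A$ and $\beta=B^{-1}\nu$. This
gives the first claim. The map $R_0$ of the linear part sends $g(x)\one$ to
$\langle g\rangle_\Lambda$. Writing the integer point as $(f,f'')$, we have
\[
U_{(f,f'')}^{-1}=e^{\hbar f^t\beta/8}\,e^{\ve f^t(\partial_x+Qx)}\,e^{-\ve\beta^tx},
\]
and the middle factor disappears under $R_0$. Finally,
$f^t\beta-f^tQf=f^tf''$ is an integer.
\end{proof}

\begin{theorem}
\label{thm.moves}
Let $L$ be an anchoring with infinite image, and let $z$ be the shapes that it
defines on an essential triangulation $\calT$. The following do not depend on
$\calT$ or on the quads: the sum $\sum_jD(z_j)$, the nondegeneracy of $(\calT,z)$,
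the Lagrangian $T(\calT,z)$, and the vector $Z(\calT,z)$ up to $\doteq$.
\end{theorem}

\begin{proof}
Independence of the quads follows from Proposition~\ref{prop.identities}(a) and
Lemma~\ref{lem.R}(c). By Theorem~\ref{thm.KSS}, it remains to consider one move
$\calT\to\calT^+$. The sum $\sum D(z_j)$ is preserved, by the five-term relation and
by $D(z)+D(1/z)=0$. Write $C=C(\calT)$ and $C^+=C(\calT^+)$.

Consider a 2--3 move. Choose the quads so that the equation of the new edge is
$a_0'+a_1''+a_2''=2$. The shapes are then related as in~\eqref{pentagon}. The map of
Proposition~\ref{prop.identities}(b) preserves the total angle at each of the nine
edges of the bipyramid. In the link, the move retriangulates five discs, and the
holonomy of an arc across such a disc depends only on the total angles at its
corners. So the map preserves the remaining edge functions and the peripheral
holonomies; compare~\cite[Sec.3.6]{DG}. Hence the reduction of $\calT^+$ is the
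composite of this map with the reduction of $\calT$, and Lemma~\ref{lem.R}(c)
applies.

Consider a 0--2 move. It inserts two tetrahedra around a new edge of degree two,
with shapes $z$ and $1/z$ at that edge. Its equation is $a_1+a_2=2$. An old edge is
split in two, and the two halves receive the angles $a_1$ and $a_2$. Each of the
other four edges of the inserted pair receives $a_1''+a_2'=\xi$ or
$a_1'+a_2''=-\xi$. A peripheral curve can be continued across the new link
triangles around these four edges, so its holonomy changes by a multiple of $\xi$.

Apply the reduction of Proposition~\ref{prop.identities}(c) first. Then $C^+$
descends to a reduction $(\overline C,\overline\pi)$ of $E(\calT)\oplus\BQ^2$. The
description above shows that projection to $E(\calT)$ is a bijection
\be
\label{bij}
\overline C\cap\{\xi=0\}\longrightarrow C .
\ee
Indeed, the equation of one half of the split edge determines $a_1$, and the
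equation of the other half is then the old edge equation. This bijection respects
integer points and identifies $\overline\pi$ with $\pi$.

Let $T_0\subset\BC^2$ be the direction of the line $\xi=0$. Since~\eqref{bij} is
injective, $0\oplus T_0$ is not tangent to $\overline C$. Taking orthogonal
complements, we see that $\xi$ is not constant on $\overline C$. It follows that
$T\times T_0$ is transverse to $\overline C$ exactly when $T$ is transverse to $C$,
and that the reduced Lagrangians agree.

Let $(f,m)$ correspond to $f$ under~\eqref{bij}. If $\varphi|_C=\varphi'\circ\pi$,
then $\varphi-\varphi'\circ\overline\pi$ is a multiple of $\xi$ on $\overline C$.
Also $\widehat\xi\,U_m\one=0$. Therefore the map
$v\mapsto\overline R_{(f,m)}(v\otimes U_m\one)$ has the properties that characterize
$R_f$. Proposition~\ref{prop.identities}(c) now gives
$Z(\calT^+)\doteq Z(\calT)$.
\end{proof}

We may therefore write $\vol(W,L)$, $T(W,L)$ and $Z(W,L)$, and speak of the
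nondegeneracy of $(W,L)$. The series of a marked hyperbolic manifold $M$ is defined
from an essential triangulation with $\det\Lambda\neq0$~\cite[Sec.2.3]{GSW}. Thus,
for the geometric anchoring $L$, the pair $(M,L)$ is nondegenerate and
\be
\label{PhiZ}
Z(M,L)\doteq\Phi_M(\hbar).
\ee

\section{Triangulations that contain a given surface}
\label{sec.relative}

In this section, we prove a relative form of the existence statement in
Theorem~\ref{thm.KSS}. As in~\cite{KSS}, we first add material (that is, non-ideal)
vertices and then remove them one at a time.

Let $L$ be an anchoring of $\rho$ on $W$. Let $S\subset W$ be a properly embedded
two-sided surface, possibly disconnected, with an ideal triangulation. Let $N$ be a
component of $W$ cut along $S$. We form $\widehat N$ by coning each component of
$N\cap\partial W$ to an ideal vertex.

\begin{proposition}
\label{prop.relative}
Suppose that the edges of $S$ are essential and that $\rho(\pi_1(N))$ has no finite
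orbit in $\CP^1$. Then the triangulation of the copies of $S$ in $\partial N$
extends to an essential ideal triangulation of $N$.
\end{proposition}

\begin{proof}
Call a triangulation of $\widehat N$ \emph{good} if it is the given one on the
boundary, every edge between ideal vertices is essential, and no edge is a loop at
a material vertex.

Good triangulations exist. Take a simplicial triangulation of $\widehat N$ that
subdivides the boundary cells and has no edge between ideal vertices. Attach a
collar, pinched at the ideal vertices, whose outer side has the given triangulation.
The collar consists of a disc for each boundary edge and a ball for each boundary
face. Cone each disc, and then each ball, from a new vertex.

It suffices to remove one material vertex $v$ from a good triangulation.

\smallskip
\emph{Step 1.} Suppose that some tetrahedron does not contain $v$. Then one such
tetrahedron shares a face with a tetrahedron that does. The 2--3 move on this face
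preserves goodness and lowers the number of tetrahedra that do not contain $v$. So
we may assume that every tetrahedron has exactly one corner at $v$.

Pass to the universal cover and fix a lift $\tilde v$. The union $\Omega$ of the
tetrahedra at $\tilde v$ is a fundamental domain. Let $X$ be the finite nonempty set
of labels of its ideal vertices. The elements $g$ for which $g\Omega$ shares a face
with $\Omega$ generate $\pi_1(N)$. Since there is no finite orbit, one of them
satisfies $\rho(g)X\not\subset X$. Let $t_0\subset\Omega$ and $t_1\subset g\Omega$
share a face $s$. This face is opposite to both $\tilde v$ and $g\tilde v$. We have
$t_1\neq gt_0$, since otherwise $g$ would fix the barycenter of $s$.

\smallskip
\emph{Step 2.} The tetrahedra of $g\Omega$ correspond to the triangles of the link
of $g\tilde v$, which is a sphere. By goodness, each of these triangles has three
distinct vertices and is therefore an embedded disc. Hence the triangles other than
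that of $gt_0$ are connected through their edges and contain every vertex of the
link.

Choose a shortest chain $t_1,\dots,t_k$ in $g\Omega$ that avoids $gt_0$, in which
consecutive tetrahedra share a face containing $g\tilde v$, and such that $t_k$ has
an ideal vertex $w$ with label outside $X$. Then $k\geq2$, and all labels of
$t_1,\dots,t_{k-1}$ lie in $X$. The tetrahedra $t_0,\dots,t_k$ have distinct images
in $N$.

Gluing $t_1,\dots,t_k$ along consecutive faces gives a ball with no interior edges,
whose interior embeds in $N$. Retriangulate it as a cone from $w$. Each new edge
joins $w$ to a vertex with label in $X$, or to a material vertex that is not a lift
of $v$. So the triangulation is still good and the edges at $v$ are unchanged. The
tetrahedron across $s$ from $t_0$ is now the cone on $s$ from $w$, and it has no
corner at $v$.

\smallskip
\emph{Step 3.} The cone on the link of $\tilde v$, glued to this tetrahedron along
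$s$, is again a ball whose interior embeds in $N$. Replace it by the cone from $w$
on the complement of $s$ in the link of $\tilde v$. The new edges join $w$ to former
neighbors of $\tilde v$. These are material or have labels in $X$. The result is a
good triangulation without the vertex $v$.
\end{proof}

\section{Invariance under mutation along punctured surfaces}
\label{sec.punctured}

In this section, we prove Theorem~\ref{thm.main} when $F$ has boundary.

\begin{theorem}
\label{thm.punctured}
Under the hypotheses of Theorem~\ref{thm.main}, suppose that
$\partial F\neq\emptyset$. Then $M$ and $M^\tau$ have essential triangulations
$\calT$ and $\calT^\tau$ with the same tetrahedra, the same geometric shapes, and
$C(\calT)=C(\calT^\tau)$. Consequently $\Phi_{M^\tau}\doteq\Phi_M$.
\end{theorem}

\begin{proof}
Give $F$ the $\tau$-invariant triangulation of Lemma~\ref{lem.shear} below. The
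labels at the ends of an edge of $F$ are fixed by two peripheral elements of
$\pi_1(F)$ that do not commute. So the edge is essential. Each component of $M$ cut
along $F$ contains a copy of $F$, so its group has no finite orbit.
Proposition~\ref{prop.relative} gives an essential triangulation $\calT$ of $M$
containing $F$. Regluing by $\tau$ gives a triangulation $\calT^\tau$ of $M^\tau$
with $E(\calT^\tau)=E(\calT)$.

For an edge $e$ of $F$, let $x_e^\pm$ be the total angle at $e$ on the $\pm$ side of
$F$, minus $1$. The equation of this edge is $x_e^++x_e^-=0$ in $\calT$, and
$x_e^++x_{\tau e}^-=0$ in $\calT^\tau$. By~\eqref{cycle}, in both triangulations the
marked equations on the tori that meet $F$ can be written as
\be
\label{puncture}
\sum_{e\text{ at }b}x_e^+=0 .
\ee
Here $b$ runs over the components of $\partial F$, and the sum is over the ends of
edges at $b$. All other equations are common to the two triangulations.

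By Lemma~\ref{lem.shear}, on $C(\calT)$ we have $x^+_{\tau e}=x^+_e$, and hence
$x^-_{\tau e}=x^-_e$. So $C(\calT)\subset C(\calT^\tau)$. Both are Lagrangian, so
they are equal.

Let $z$ be the geometric shapes of $\calT$. The product of the shapes at $e$ on the
$+$ side is a cross-ratio of the labels of the two triangles of $F$ adjacent to a
lift of $e$. The isometry $J$ of Theorem~\ref{thm.Ru}(b) carries the parabolic fixed
points of $\pi_1(F)$ to their images under a lift of $\tau$. So this product is the
same for $e$ and $\tau e$, and $z$ solves the edge equations of $\calT^\tau$. Since
$\sum D(z_j)=\vol(M)=\vol(M^\tau)$, this solution is geometric by
Theorem~\ref{thm.Fr}.

The series $Z(\calT,z)$ and $Z(\calT^\tau,z)$ are now given by the same reduction of
the same vector. Equation~\eqref{PhiZ} completes the proof.
\end{proof}

\begin{lemma}
\label{lem.shear}
Every symmetric surface with boundary has a $\tau$-invariant ideal triangulation
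for which the equations~\eqref{puncture} imply $x^+_{\tau e}=x^+_e$ for all $e$.
\end{lemma}

\begin{proof}
Let $p_i$ be the left hand side of~\eqref{puncture} at the $i$th boundary component,
and drop the superscript.

For type $(0,3)$, take the three arcs joining distinct punctures. The equations
force every $x_e$ to vanish.

For type $(0,4)$, take the boundary of a tetrahedron. The involution sends each edge
to itself or to the opposite edge. We have
$p_1+p_2-p_3-p_4=2(x_{12}-x_{34})$, and likewise for the other two pairs.

For type $(1,1)$, the involution preserves each of the three edges of a
triangulation.

For type $(1,2)$, the quotient by $\tau$ is a once-punctured sphere with four branch
points. Draw disjoint arcs from the puncture to the branch points, and a loop at the
puncture that separates them into two pairs. The arcs lift to four invariant edges
joining the two punctures. The loop lifts to two edges $e_5$ and $e_6$, one at each
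puncture, which $\tau$ exchanges. These six edges triangulate $F$, and
$p_1-p_2=2(x_{e_5}-x_{e_6})$.
\end{proof}

\section{Invariance under genus two mutation}
\label{sec.closed}

In this section, we prove Theorem~\ref{thm.main} when $F$ is closed. We first show
that the vector of a knot exterior determines the series of the ambient manifold.

\subsection{Drilling a curve}
\label{sub.drilling}

Let $M$ be a marked manifold with torus boundary, not assumed to be hyperbolic. Let
$\rho:\pi_1(M)\to\PSL_2(\BC)$ have no finite orbit in $\CP^1$. Let $W$ be the
complement of an open tubular neighborhood $V$ of a knot in $M$. Give $\partial V$
the basis $(\mu,\lambda)$, where $\mu$ is the meridian and $\lambda$ is a longitude.
Let $L$ be an anchoring of $\rho$ on $W$. It induces an anchoring on $M$, which we
also call $L$. Let $\ell$ be the multiplier of $\lambda$ at the label $p$ of
$\partial V$. If $|\ell|\neq1$, we call $(M,W,L)$ a \emph{drilling with multiplier
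$\ell$}.

\begin{proposition}
\label{prop.drilling}
\textup{(a)} For a drilling, $\vol(M,L)=\vol(W,L)$. If $(M,L)$ is nondegenerate,
then so is $(W,L)$.

\textup{(b)} Let $(M_1,W_1,L_1)$ and $(M_2,W_2,L_2)$ be drillings with the same
multiplier. Suppose that $(M_1,L_1)$ and $(W_2,L_2)$ are nondegenerate, and that
\[
T(W_1,L_1)=T(W_2,L_2),\qquad Z(W_1,L_1)\doteq Z(W_2,L_2).
\]
Then $(M_2,L_2)$ is nondegenerate and $Z(M_1,L_1)\doteq Z(M_2,L_2)$.
\end{proposition}

\begin{proof}
We use a cusp made of two tetrahedra, as in~\cite{GS,HMP}.

\smallskip
\emph{Step 1: the triangulations.} Take a torus parallel to $\partial V$, with a
one-vertex triangulation whose edges $e_1,e_2,e_3$ have slopes $\lambda$,
$\lambda+\mu$ and $2\lambda+\mu$. Tube its vertex to $\partial M$ along an arc. This
gives an ideally triangulated punctured torus $S\subset W$. Since label orbits are
infinite, we can choose the arc so that the label $y$ at its end is not fixed by
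$g=\rho(\lambda)$. The triangles of $S$ then have labels $y,gy,g^2y$, so the edges
of $S$ are essential.

The inner side of $S$ is the cone on $S$ from the vertex $\partial V$. It consists
of two tetrahedra $\Delta_1$ and $\Delta_2$. Normalizing $p=\infty$ and $y=1$, with
$g$ linear, we find that their shapes at $e_3$ are $-\ell$ and $-1/\ell$. The group
of the outer side $N$ surjects onto $\pi_1(W)$, so Proposition~\ref{prop.relative}
triangulates $N$. We obtain an essential triangulation $\calT_W$ of $W$.

Now delete $\Delta_1$ and $\Delta_2$, and fold the two faces of $S$ together along
$e_3$. This identifies $e_1$ with $e_2$ and performs the Dehn filling along the
other diagonal, whose slope is $\mu$~\cite{GS,HMP}. We obtain an essential
triangulation $\calT_M$ of $M$, with the same shapes on $N$. Since
$D(-\ell)+D(-1/\ell)=0$, the two volumes agree.

\smallskip
\emph{Step 2: the inner side.} Let $\alpha_{j,i}$ be the angle of $\Delta_j$ at
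$e_i$. Put $\sigma_i=\alpha_{1,i}+\alpha_{2,i}$ and
$\eta_i=\alpha_{1,i}-\alpha_{2,i}$. The elliptic involution exchanges the two
tetrahedra and preserves the orientation and each $e_i$. So their angle space is an
orthogonal sum $E_\sigma\oplus E_\eta$, with coordinates $(\sigma_1,\sigma_2)$ and
$(\eta_1,\eta_2)$ and with form
\[
\pm\tfrac12(d\sigma_1\wedge d\sigma_2+d\eta_1\wedge d\eta_2).
\]
The holonomy on $\partial V$ along the slope of $e_i$ is $\pm\eta_i$. Thus $E_\eta$
is the target of the reduction of $\calT_W$.

Let $T_\Delta$ be the product of the lines of the two shapes, and let $\Psi_\Delta$
be the tensor product of their vectors. Both depend only on $\ell$. Since
$\ell^2\neq1$, the two lines are distinct. Hence \emph{$T_\Delta$ is the graph of an
isomorphism from $E_\sigma\otimes\BC$ to $E_\eta\otimes\BC$.}

\smallskip
\emph{Step 3: the outer side.} Let $\Theta_i$ be the total angle of $N$ at $e_i$.
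The six corners of $\Delta_1$ and $\Delta_2$ on $\partial M$ form a disc, so the
marked slopes can be represented in the link of $N$. Let $C_N\subset E(N)$ be
defined by their equations, those of the interior edges of $N$, and
$\Theta_1+\Theta_2+\Theta_3=4$. Put $\pi_N=(2-\Theta_1,2-\Theta_2)$. The equation of
the one edge at $\partial V$ holds identically. Therefore
\[
C(\calT_W)=\Gamma\times E_\eta,\qquad
C(\calT_M)=\pi_N^{-1}\{\sigma_1+\sigma_2=2\},
\]
where $\Gamma\subset E(N)\oplus E_\sigma$ is the graph of $\pi_N$ over $C_N$.

Since $C(\calT_W)$ reduces to $E_\eta$, the graph $\Gamma$ is Lagrangian. Its
projection $C_N$ is therefore coisotropic. Its direction meets $0\oplus E_\sigma$
trivially, so $\pi_N$ is surjective. Thus $(C_N,\pi_N)$ is a reduction to
$\overline E_\sigma$, the space $E_\sigma$ with the opposite form.

The reductions of $\calT_W$ and $\calT_M$ both begin with $(C_N,\pi_N)$. For
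$\calT_W$, it is followed by the reduction of
$\overline E_\sigma\oplus E_\sigma\oplus E_\eta$ to $E_\eta$ along the diagonal of
the first two factors. For $\calT_M$, it is followed by the reduction to a point
along the line $\sigma_1+\sigma_2=2$.

By Step 2, for every line $T_S\subset\overline E_\sigma\otimes\BC$, the product
$T_S\times T_\Delta$ is transverse to the diagonal. Its reduction is the image of
$T_S$ under the isomorphism of Step 2. So by Lemma~\ref{lem.R}(c), $(W,L)$ is
nondegenerate exactly when the Lagrangian of $N$ is transverse to $C_N$. In that
case its reduced line $T_S$ is determined by $T(W,L)$ and $\ell$. The pair $(M,L)$
is nondegenerate exactly when, in addition, $T_S$ is transverse to the line
$\sigma_1+\sigma_2=2$. This proves all the claims about nondegeneracy.

\smallskip
\emph{Step 4: the vectors.} Choose an integer point of $C(\calT_W)$ with $\eta=0$,
and let $f_N$ be its component in $E(N)$. Since $\eta=0$, the point $\pi_Nf_N$ has
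even coordinates. Let $w\in\calF_{T_S}$ be the image under $R_{f_N}$ of the tensor
product of the vectors of the tetrahedra of $N$. By Lemma~\ref{lem.R},
\be
\label{two}
Z(W,L)\doteq K(w):=R^{\rm diag}_0(w\otimes\Psi_\Delta),\qquad
Z(M,L)\doteq R^{\rm fold}_{(2,0)}(w).
\ee
The second formula involves two changes of base point. In each of them, the form
$\frac12d\sigma_1\wedge d\sigma_2$ is evaluated on an integer point and an even
point, so $\kappa$ is an integer. The maps $K$ and $R^{\rm fold}_{(2,0)}$ depend only
on $\ell$ and $T_S$.

We claim that $K$ is injective. Modulo $\ve$, it is the map
$K_0(w)=R^{\rm diag}_0(w\otimes\one)$. Let $\varphi$ be a linear function on
$E_\sigma$. By Step 2, there is a linear function $\varphi'$ on $E_\eta$ such that
$\varphi-\varphi'$ vanishes on $T_\Delta$. Its quantization kills $\one$. Hence
\[
K_0(\widehat\varphi\,w)=R^{\rm diag}_0(w\otimes\widehat\varphi\,\one)
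=R^{\rm diag}_0(w\otimes\widehat{\varphi'}\,\one)=\widehat{\varphi'}K_0(w).
\]
So the kernel of $K_0$ is a submodule of a Fock space. It does not contain $\one$,
so it is zero. Considering the lowest power of $\ve$ proves the claim.

In the situation of (b), the two drillings have the same $\ell$ and $T_S$, and hence
the same $K$. By~\eqref{two}, $K(w_1)\doteq K(w_2)$. Therefore $w_1\doteq w_2$, and
$Z(M_1,L_1)\doteq Z(M_2,L_2)$.
\end{proof}

\subsection{The closed surface}
\label{sub.closed}

We now complete the proof of Theorem~\ref{thm.main}.

\begin{theorem}
\label{thm.closed}
If $F$ is a closed incompressible surface of genus two in a marked cusped
hyperbolic manifold $M$, then $\Phi_{M^\tau}\doteq\Phi_M$.
\end{theorem}

\begin{proof}
Let $\rho$ be the holonomy of $M$. A finitely generated Kleinian group has only
finitely many conjugacy classes of maximal parabolic subgroups~\cite{Sul}. So we can
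choose an essential separating simple closed curve $c\subset F$ for which $\rho(c)$
is loxodromic. After an isotopy, $\tau$ preserves $c$, acts on an annular
neighborhood of $c$ by a half rotation, and acts on the two complementary punctured
tori $S_1,S_2$ by their elliptic involutions.

Let $W$ be the complement of a neighborhood $V$ of $c$, and let $\lambda$ be the
slope of $\partial S_i$. Extend the geometric anchoring to an anchoring $L$ on $W$
by labelling $\partial V$ with a fixed point $p$ of $\rho(c)$. Then $(M,W,L)$ is a
drilling, with some multiplier $\ell$. By Proposition~\ref{prop.drilling}(a), the
pair $(W,L)$ is nondegenerate and has volume $\vol(M)$.

Triangulate each $S_i$ with two triangles. The labels at the ends of an edge are
fixed by conjugates of $c$ that do not commute, so the edges are essential. Each
component of $W$ cut along $S_1\cup S_2$ contains a copy of $S_1$ or $S_2$.
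Proposition~\ref{prop.relative} therefore gives an essential triangulation $\calT$
of $W$ that contains both tori. Let $z$ be its shapes.

Regluing $S_1$ and $S_2$ by $\tau$ gives a triangulation $\calT^\tau$ of the exterior
$W^\tau$ of the corresponding curve in $M^\tau$. As $\tau$ preserves every edge of
$S_i$, the two triangulations have the same edge equations. They also have the same
links on $\partial M$. By Lemma~\ref{lem.meridian} below, the holonomies and the
multipliers of $\mu$ and $\lambda$ agree too.

Thus $z$ defines a representation $\rho^\tau$ of $\pi_1(W^\tau)$ and an anchoring
$L^\tau$, for which $\mu$ and $\lambda$ have multipliers $1$ and $\ell$. The element
$\rho^\tau(\mu)$ commutes with the loxodromic element $\rho^\tau(\lambda)$, so it is
trivial. Hence $\rho^\tau$ factors through $\pi_1(M^\tau)$. Its image contains a
conjugate of $\rho(\pi_1(S_1))$, so it has no finite orbit. It follows that
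$(M^\tau,W^\tau,L^\tau)$ is a drilling with multiplier $\ell$.

The triangulations $\calT$ and $\calT^\tau$ have the same reduction and the same
shapes. So $(W^\tau,L^\tau)$ is nondegenerate, and it has the same volume,
Lagrangian and vector as $(W,L)$. Proposition~\ref{prop.drilling} gives
\[
Z(M^\tau,L^\tau)\doteq Z(M,L),\qquad \vol(M^\tau,L^\tau)=\vol(M)=\vol(M^\tau).
\]
By Theorem~\ref{thm.Fr}, the anchoring $L^\tau$ is geometric on $M^\tau$.
Equation~\eqref{PhiZ} now proves the theorem.
\end{proof}

\begin{lemma}
\label{lem.meridian}
In the notation of the preceding proof, the functions $h_\mu$ and $h_\lambda$ of
$\calT^\tau$ agree with those of $\calT$ modulo the edge equations. The multipliers
of $\mu$ and $\lambda$ at $z$ also agree.
\end{lemma}

\begin{proof}
The curves $b_i=\partial S_i$ cut $\partial V$ into two annuli $A^\pm$. The longitude
can be represented in $A^+$, so it is unaffected. Represent $\mu$ by normal arcs
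$\gamma^\pm\subset A^\pm$ with ends on $b_1$ and $b_2$. Since $\tau$ acts on
$F\cap V$ by a half rotation, the meridian of $W^\tau$ consists of $\gamma^+$ and the
arc obtained from $\gamma^-$ by sliding both ends half a turn in the same direction.

The holonomy of an arc is the turning from its initial link edge to its terminal
one. So sliding the terminal end adds the turning of the boundary of $A^-$ along the
slide, and sliding the initial end subtracts it. Each $b_i$ is a cycle of six link
edges, whose vertices are the ends of the three edges of $S_i$ in the order
$1,2,3,1,2,3$. By~\eqref{cycle}, the turning along half of $b_i$ is half the holonomy
of $b_i$. The two curves $b_i$ are parallel, so the two changes cancel modulo the
edge equations.

For the multiplier, put $p=\infty$ and develop the link into $\BC$. The multiplier of
an arc is the ratio of its terminal and initial edges, regarded as vectors. Choose
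the lift of $\tau$ that moves a lift of $c$ along itself by half a period, in the
direction of the slide. The corresponding isometry $J$ of Theorem~\ref{thm.Ru}(b)
commutes with $\rho(c)$, so it fixes $p$. It therefore carries the label
$\rho(\gamma)p$ of a vertex to $\rho(\tau_*\gamma)p$, for all $\gamma\in\pi_1(F)$.
Thus the slide moves the initial and terminal edges by the same similarity $J$, and
their ratio is unchanged.
\end{proof}

\section{The series of the Conway and Kinoshita--Terasaka knots}
\label{sec.examples}

In this section, we deduce Corollary~\ref{cor.knots} and give examples. The meridian
is adapted to every Conway sphere and to every closed surface, and it induces the
meridian of the mutant knot. Mutation along a compressible surface does not change a
hyperbolic knot~\cite[Prop.2.1, Rems.2.2 and 2.3]{DGST}. So the first claim of the
corollary follows from Theorem~\ref{thm.main}.

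The Conway knot and the Kinoshita--Terasaka knot are hyperbolic and are related by a
Conway mutation. They therefore have the same series. Their genera are $3$ and $2$,
respectively~\cite{Gab}. The Kinoshita--Terasaka knot is slice, and the Conway knot
is not~\cite{Pic}. Permuting the twist regions of suitable pretzel knots gives
arbitrarily large families of distinct, mutant hyperbolic knots~\cite{Mil}. This
proves the remaining claims.

Theorem~\ref{thm.closed} gives equalities that Conway mutation does not explain. The
knots $14^n_{22185}$ and $14^n_{22589}$ are genus two mutants~\cite{DGST}, but they
are not Conway mutants~\cite{ST}. Their perturbative series agree to all orders.

\end{document}
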